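\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,graphicx,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LTL}{\ensuremath{\mathrm{LTL}}}
\newcommand{\TL}{\ensuremath{\mathrm{TeamLTL}}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\TOWER}{\ensuremath{\mathrm{TOWER(poly)}}}
\newcommand{\AEXP}{\ensuremath{\mathrm{ATIME\text{-}ALT(exp,poly)}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cneg}{{\sim}}
\newcommand{\Clor}{\mathop{\scalebox{1.4}{$\ovee$}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
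\newcommand{\sel}{\mathrm{sel}}
\newcommand{\Tr}{\mathrm{Traces}}

\title{Covers for Asynchronous TeamLTL:\\
A Short Proof of the Normal Forms and Complexity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontinen, Sandstr\"om and Virtema proved that, under set semantics, model checking and satisfiability are \PSPACE-complete for asynchronous \TL{} with the Boolean disjunction, and lie in \TOWER{} for the left-downward closed fragment with the Boolean negation. We give a short proof of their complexity theorem and of both normal forms behind it. One induction treats the negation-free formulae in the set and multiset semantics together. Negation is handled with the cover modality: every Boolean combination of \LTL-formulae is a disjunction of covers, and splitting, next and until act on covers in a simple way. As by-products, the restriction on the globally operator can be dropped, whereas the normal form fails without the restriction on until.
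\end{abstract}

\section{Introduction}

Linear temporal logic (\LTL), proposed for program verification by Pnueli~\cite{Pnueli}, speaks about one execution at a time. Many security requirements compare executions. For example, one cannot tell whether an output reveals a secret by examining each run alone. Such requirements are called \emph{hyperproperties}~\cite{CS}. They can be specified by adding trace quantifiers to \LTL, as in HyperLTL~\cite{Hyper}, or by evaluating formulae on collections of traces, called \emph{teams}. Krebs et al.~\cite{KMVZ} took the second route and defined \TL. In its synchronous variant all traces share a clock, and in its asynchronous variant each trace advances on its own.

Boolean connectives make the synchronous logic hard. L\"uck~\cite{Luck20} showed that with the Boolean negation $\cneg$ its decision problems are equivalent to third-order arithmetic. Virtema et al.~\cite{VHFKY} obtained undecidability already from the Boolean disjunction $\ovee$ and inclusion atoms. Kontinen, Sandstr\"om and Virtema~\cite{KSV} then found that the asynchronous logic behaves much better when teams are sets (\emph{lax} semantics) rather than multisets (\emph{strict} semantics). Their main theorem is summarised in Table~\ref{tab}. It rests on two normal forms, which they later used to compare these logics with HyperLTL~\cite{KSV24}.

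The only proof of the upper bounds that we know of is the original one. In the arXiv version of~\cite{KSV}, to which our comparisons refer, it takes eight structural inductions. Four establish closure properties of \TL, one extends downward closure to $\ovee$, one transfers results to the strict semantics, and two give the normal forms. The last of these pushes every connective through formulae of the shape $\Clor_i(\alpha_i\wedge\bigwedge_j\exists\beta_{i,j})$, tracking the universal and existential parts separately.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}\toprule
Logic & Semantics & Model checking & Satisfiability\\\midrule
$\TL(\ovee)$ & lax & \PSPACE-complete & \PSPACE-complete\\
left-flat $\TL(\ovee)$ & strict & \PSPACE-complete & \PSPACE-complete\\
left-downward closed & lax & \PSPACE-hard, & \AEXP-hard,\\
\quad$\TL(\cneg,\ovee)$ & & in \TOWER & in \TOWER\\\bottomrule
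\end{tabular}
\caption{The bounds of~\cite{KSV}, proved here as Theorem~\ref{thm:main}.}
\label{tab}
\end{table}

\medskip\noindent\textbf{Our contribution.}
We prove the whole theorem, with both normal forms, using two short inductions for the upper bounds. There are two simplifications.

First, we compare team satisfaction directly with classical satisfaction (Theorem~\ref{thm:sel}). This induction needs no closure property in advance and runs in both semantics at once. It replaces seven of the eight inductions, whose conclusions become corollaries.

Second, for negation we use two descriptions of the same team properties. One is as Boolean combinations of \LTL-formulae, for which closure under $\wedge$, $\ovee$ and $\cneg$ needs no proof. The other is as disjunctions of \emph{covers}. The cover $\nabla\Gamma$ says that every trace satisfies a member of $\Gamma$ and every member of $\Gamma$ is satisfied by some trace. For \LTL-formulae $\alpha$ we have
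\[
\nabla\Gamma\vee\nabla\Delta\equiv\nabla(\Gamma\cup\Delta),\qquad
\X\nabla\Gamma\equiv\nabla\{\X\gamma\mid\gamma\in\Gamma\},\qquad
\alpha\U\nabla\Gamma\equiv\nabla\{\alpha\U\gamma\mid\gamma\in\Gamma\},
\]
which deals with the remaining operators. A truth table converts the first description into the second. The only results we quote are the complexity of classical \LTL{} and, for one lower bound, that of propositional team logic. Section~\ref{sec:beyond}, which the proof does not need, answers questions from~\cite{KSV,KSV24} about larger fragments.

Several ingredients are borrowed. Resolving $\ovee$ by selections, using the largest shift of a team, and the reductions to and from classical problems all come from~\cite{KSV}, which builds on the modal normal forms of Virtema~\cite{Virtema} and L\"uck~\cite{Luck18}. The cover modality is due to Janin and Walukiewicz~\cite{JW} and Moss~\cite{Moss}. Describing a team by the types of its elements is standard in propositional~\cite{YV} and modal~\cite{KMSV,Luck19} team logic. The three laws above are streamlined counterparts of rewriting rules in~\cite{KSV}, and the last two reflect the familiar fact that lifting relations to sets commutes with composition.

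\section{Preliminaries}

\LTL-formulae over a set $\mathrm{AP}$ of propositions are built from the literals $p,\neg p$ with $\wedge$, $\vee$, $\X$ (next), $\G$ (globally) and $\U$ (until). We reserve $\alpha,\beta,\gamma$ for them, and put $\top:=p\vee\neg p$, $\bot:=p\wedge\neg p$ and $\F\alpha:=\top\U\alpha$. Allowing $\ovee$ gives $\TL(\ovee)$, and allowing also $\cneg$ gives $\TL(\cneg,\ovee)$.

A \emph{trace} is a sequence $t\in(2^{\mathrm{AP}})^\omega$, and $t[n,\infty]$ is its suffix from position $n$. We write $\sem\alpha$ for the set of traces that satisfy $\alpha$ classically. In particular, $t\in\sem{\alpha\U\beta}$ iff $\alpha\U\beta$ has a \emph{witness} on $t$, that is, a number $n$ with $t[n,\infty]\in\sem\beta$ and $t[j,\infty]\in\sem\alpha$ for all $j<n$.

The \emph{dual} $\alpha^d$ defines the complement of $\sem\alpha$. It is computed in time $2^{O(|\alpha|)}$ by De Morgan's laws and
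\[
(\X\alpha)^d=\X\alpha^d,\qquad(\G\alpha)^d=\F\alpha^d,\qquad
(\alpha\U\beta)^d=\G\beta^d\vee\big(\beta^d\U(\alpha^d\wedge\beta^d)\big).
\]

\section{Set and Multiset Semantics}

We state the two semantics of~\cite{KSV} together. In the lax semantics a team $T$ is a set of traces, and a \emph{shift} $f$ of $T$ assigns a non-empty set $f(t)\subseteq\N$ to each $t\in T$. In the strict semantics a team is a multiset, copies of a trace count as different elements, and each $f(t)$ must be a singleton. In both cases $T\subseteq\sem\alpha$ means that all traces in $T$ satisfy $\alpha$. Put
\[
T[f,\infty]:=\{t[n,\infty]\mid t\in T,\ n\in f(t)\},\qquad T_f:=\{t\in T\mid f(t)\neq\{0\}\},
\]
where multiplicities are kept in the strict semantics. For a shift $g$ of $T_f$, write $g<f$ if for every $t\in T_f$ we have $\min g(t)\le\min f(t)$ and, when $f(t)$ is finite, all elements of $g(t)$ are below $\max f(t)$. For singletons this is the pointwise strict order.

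\begin{definition}
Team satisfaction is defined by the following clauses, where $\ell$ is a literal.
\[
\begin{array}{lcl}
T\models\ell&\Leftrightarrow&T\subseteq\sem\ell\\
T\models\psi\wedge\theta&\Leftrightarrow&T\models\psi\text{ and }T\models\theta\\
T\models\psi\ovee\theta&\Leftrightarrow&T\models\psi\text{ or }T\models\theta\\
T\models\cneg\psi&\Leftrightarrow&T\not\models\psi\\
T\models\psi\vee\theta&\Leftrightarrow&T=T_1\cup T_2\text{ for some }T_1\models\psi\text{ and }T_2\models\theta\\
T\models\X\psi&\Leftrightarrow&T[1,\infty]\models\psi,\text{ where $1$ is the shift }t\mapsto\{1\}\\
T\models\G\psi&\Leftrightarrow&T[f,\infty]\models\psi\text{ for every shift }f\\
T\models\psi\U\theta&\Leftrightarrow&\text{for some shift $f$, }T[f,\infty]\models\theta\text{ and }T_f[g,\infty]\models\psi\text{ for all }g<f
\end{array}
\]
In the strict semantics the union must be disjoint. In the lax semantics the requirement on $\psi$ in the last clause is waived if $T_f=\emptyset$.
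\end{definition}

We write $\varphi\equiv\varphi'$ if the same teams satisfy $\varphi$ and $\varphi'$ in the lax semantics. Equivalent subformulae are clearly interchangeable.

\begin{definition}
Call $\psi$ the \emph{left argument} of $\G\psi$ and of $\psi\U\theta$. A $\TL(\ovee)$-formula is \emph{left-flat} if all left arguments in it are \LTL-formulae. A $\TL(\cneg,\ovee)$-formula is \emph{left-downward closed} if all left arguments in it are $\TL(\ovee)$-formulae.
\end{definition}

A left argument is tested on a family of teams. The next lemma identifies the union of that family. Let
\[
T^*:=\{t[j,\infty]\mid t\in T,\ j\in\N\},\qquad
T[{<}f]:=\{t[j,\infty]\mid t\in T,\ j<n\text{ for some }n\in f(t)\}.
\]

\begin{lemma}\label{lem:union}
The traces occurring in the teams $T[f,\infty]$, as $f$ varies, form the set $T^*$. For fixed $f$, those occurring in the teams $T_f[g,\infty]$ with $g<f$ form the set $T[{<}f]$. In the lax semantics each of these two sets is itself a member of its family.
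\end{lemma}
\begin{proof}
By definition no other traces occur. In the lax semantics take $f(t):=\N$ for the first family. For the second take $g(t):=\{j\mid j<n\text{ for some }n\in f(t)\}$, which contains $0$ for $t\in T_f$ and so gives $g<f$. In the strict semantics, obtain $t[j,\infty]$ by shifting $t$ by $j$ and all other elements by $0$.
\end{proof}

\section{Normal Form Theorems}

\subsection{Selections and the Boolean disjunction}

A \emph{selection} of a $\TL(\ovee)$-formula $\varphi$ is an \LTL-formula obtained by keeping one side of each occurrence of $\ovee$. Formally, $\sel(\ell):=\{\ell\}$ and $\sel(\psi\ovee\theta):=\sel(\psi)\cup\sel(\theta)$, and every other operator is applied to selections of its arguments in all possible ways. If $\ovee$ occurs $k$ times in $\varphi$, there are between $1$ and $2^k$ selections, each of length at most $|\varphi|$.

\begin{theorem}\label{thm:sel}
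Let $\varphi\in\TL(\ovee)$. In the lax semantics, and for left-flat $\varphi$ also in the strict semantics,
\[
T\models\varphi\quad\Leftrightarrow\quad T\subseteq\sem\alpha\text{ for some }\alpha\in\sel(\varphi).
\]
\end{theorem}
\begin{proof}
We use induction on $\varphi$. Literals, $\ovee$, $\wedge$ and $\X$ are immediate. For $\vee$, a team splits into a part inside $\sem\alpha$ and a part inside $\sem\beta$ iff it lies inside $\sem{\alpha\vee\beta}$, and the split can then be chosen disjoint.

The clauses for $\G\psi$ and $\psi\U\theta$ require $\psi$ to hold on every team of a family from Lemma~\ref{lem:union}. By the induction hypothesis, this means that each of these teams lies inside $\sem\alpha$ for some $\alpha\in\sel(\psi)$. One $\alpha$ then serves them all: in the lax semantics the family has a largest member, and in the strict semantics $\sel(\psi)=\{\psi\}$. Hence
\begin{align}
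T\models\G\psi\ &\Leftrightarrow\ T^*\subseteq\sem\alpha\text{ for some }\alpha\in\sel(\psi),\label{eq:G}\\
T\models\psi\U\theta\ &\Leftrightarrow\ T[{<}f]\subseteq\sem\alpha\text{ and }T[f,\infty]\models\theta\text{ for some }\alpha\in\sel(\psi)\text{ and shift }f.\label{eq:U}
\end{align}
(The waiver changes nothing, since $T_f=\emptyset$ implies $T[{<}f]=\emptyset$.)

The inclusion in \eqref{eq:G} says that $T\subseteq\sem{\G\alpha}$. By the induction hypothesis for $\theta$, the right side of \eqref{eq:U} says that for some $\alpha\in\sel(\psi)$, $\beta\in\sel(\theta)$ and $f$, every $n\in f(t)$ is a witness for $\alpha\U\beta$ on $t$, for all $t\in T$. Such an $f$ exists iff $T\subseteq\sem{\alpha\U\beta}$, as we may let $f(t)$ consist of the least witness.
\end{proof}

The derivation of \eqref{eq:U} used the theorem for $\psi$ only. In the lax semantics, \eqref{eq:U} therefore holds for all $\psi\in\TL(\ovee)$ and \emph{arbitrary} $\theta$.

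Since $\sel(\alpha)=\{\alpha\}$, the theorem shows that $T\models\alpha$ iff $T\subseteq\sem\alpha$. We use this freely from now on. It also gives the first normal form of~\cite{KSV},
\begin{equation}\label{eq:dnf}
\varphi\equiv\Clor_{\alpha\in\sel(\varphi)}\alpha .
\end{equation}
Downward closure, the empty team property and the agreement of the two semantics on left-flat formulae can be read off in the same way.

\subsection{Covers and the Boolean negation}

In this subsection the semantics is lax. The formula $\exists\beta:=\cneg\beta^d$ says that some trace of the team satisfies $\beta$. The second normal form of~\cite{KSV} consists of the \emph{quasi-flat} formulae $\Clor_i(\alpha_i\wedge\bigwedge_j\exists\beta_{i,j})$.

\begin{definition}
A \emph{Boolean combination} is a formula built from \LTL-formulae with $\wedge$, $\ovee$ and $\cneg$. The \emph{cover} of a finite set $\Gamma$ of \LTL-formulae is
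\[
\nabla\Gamma:=\Big(\bigvee\Gamma\Big)\wedge\bigwedge_{\gamma\in\Gamma}\exists\gamma,\qquad\text{with }\nabla\emptyset:=\bot .
\]
A \emph{cover form} is a $\ovee$-disjunction of covers. The empty disjunction stands for $\nabla\{\bot\}$, which no team satisfies.
\end{definition}

Thus $T\models\nabla\Gamma$ iff every $t\in T$ satisfies some $\gamma\in\Gamma$ and every $\gamma\in\Gamma$ is satisfied by some $t\in T$. A cover form is quasi-flat, and in particular a Boolean combination. The converse passage is by a truth table.

\begin{lemma}\label{lem:types}
Every Boolean combination $\chi$ has an equivalent cover form, computable in time $2^{2^{O(|\chi|)}}$.
\end{lemma}
\begin{proof}
Let $\chi$ be built from $\alpha_1,\dots,\alpha_k$. A \emph{type} is a formula $\tau_1\wedge\dots\wedge\tau_k$ with $\tau_i\in\{\alpha_i,\alpha_i^d\}$. Each trace satisfies exactly one type. So a team $T$ satisfies $\nabla\Gamma$ for exactly one set $\Gamma$ of types, namely the set of types of its traces. Moreover, $T\models\alpha_i$ iff $\tau_i=\alpha_i$ in every member of this $\Gamma$. Take the disjunction of $\nabla\Gamma$ over those $\Gamma$ for which these truth values make $\chi$ true. There are $2^{2^k}$ sets to try, and each type has length $2^{O(|\chi|)}$.
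\end{proof}

\begin{lemma}\label{lem:laws}
For finite sets $\Gamma,\Delta$ of \LTL-formulae and $\psi\in\TL(\ovee)$:
\begin{enumerate}
\item[\textup{(a)}] $\nabla\Gamma\vee\nabla\Delta\equiv\nabla(\Gamma\cup\Delta)$,
\item[\textup{(b)}] $\X\nabla\Gamma\equiv\nabla\{\X\gamma\mid\gamma\in\Gamma\}$,
\item[\textup{(c)}] $\psi\U\nabla\Gamma\equiv\Clor_{\alpha\in\sel(\psi)}\nabla\{\alpha\U\gamma\mid\gamma\in\Gamma\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) From left to right this is clear. Conversely, split the team into the traces that satisfy a member of $\Gamma$ and those that satisfy a member of $\Delta$. The two parts may overlap.

(b) This holds because $t\in\sem{\X\gamma}$ iff $t[1,\infty]\in\sem\gamma$.

(c) By \eqref{eq:U} it suffices to show, for each $\alpha$, that $T\models\nabla\{\alpha\U\gamma\mid\gamma\in\Gamma\}$ iff some shift $f$ has $T[{<}f]\subseteq\sem\alpha$ and $T[f,\infty]\models\nabla\Gamma$.

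Given such an $f$, every $t\in T$ and every $\gamma\in\Gamma$ occurs in a triple $(t,n,\gamma)\in T\times\N\times\Gamma$ with $n\in f(t)$ and $t[n,\infty]\in\sem\gamma$. In each such triple, $n$ is a witness for $\alpha\U\gamma$ on $t$. So $T$ satisfies the cover.

Conversely, suppose that $T$ satisfies the cover. Let $f(t)$ be the set of all witnesses on $t$ for all the formulae $\alpha\U\gamma$ with $\gamma\in\Gamma$. This set is non-empty, so $f$ is a shift. By the definition of a witness, $T[{<}f]\subseteq\sem\alpha$ and every trace of $T[f,\infty]$ satisfies a member of $\Gamma$. Each $\gamma\in\Gamma$ is satisfied by some trace of $T[f,\infty]$, since $\alpha\U\gamma$ has a witness on some $t\in T$.
\end{proof}

Let $\exp_0(n):=n$ and $\exp_{k+1}(n):=2^{\exp_k(n)}$.

\begin{theorem}\label{thm:cover}
Every left-downward closed formula $\varphi$ has an equivalent cover form, and hence an equivalent quasi-flat formula, computable in time $\exp_{O(|\varphi|)}(1)$.
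\end{theorem}
\begin{proof}
By Lemma~\ref{lem:types} it suffices to translate $\varphi$ into a Boolean combination, which we do recursively. If $\varphi$ contains no $\cneg$, use \eqref{eq:dnf}. This includes the literals and all formulae $\G\psi$. Otherwise, if the main connective is $\wedge$, $\ovee$ or $\cneg$, apply it to the translated arguments.

There remain $\theta\vee\theta'$, $\X\theta$ and $\psi\U\theta$ with $\psi\in\TL(\ovee)$. Translate $\theta$ and $\theta'$, and put the results in cover form by Lemma~\ref{lem:types}. Each of the three semantic clauses asks for the existence of a team satisfying $\theta$ (and one satisfying $\theta'$), so the operator distributes over $\ovee$ in these arguments. Now apply Lemma~\ref{lem:laws} to each disjunct.

There are at most $|\varphi|$ steps. Suppose that $\varphi$ and all translations so far have length at most $m$. The next step produces $2^{2^{O(m)}}$ covers, each of $2^{O(m)}$ formulae of length $2^{O(m)}$. It therefore takes time $2^{2^{O(m)}}$, including the computation of duals. So each step adds a bounded number of levels to the tower.
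\end{proof}

\section{Computational Properties}

A \emph{Kripke structure} $K$ is a finite directed graph with an initial state, in which every state has a successor and is labelled by a set of propositions. The label sequences of its infinite paths from the initial state form the team $\Tr(K)$. \emph{Model checking} asks, given $K$ and $\varphi$, whether $\Tr(K)\models\varphi$. \emph{Satisfiability} asks whether some non-empty team satisfies $\varphi$. The models constructed below are finite, so it makes no difference if the team is required to be countable.

The class \TOWER{} consists of the problems decidable in time $\exp_{n^{O(1)}}(1)$. The class \AEXP{} is alternating exponential time with polynomially many alternations. We quote two results, both also used in~\cite{KSV}.

\begin{itemize}
\item Deciding whether $\sem\alpha\neq\emptyset$ and deciding whether $\Tr(K)\subseteq\sem\alpha$ are \PSPACE-complete~\cite{SC}. Hardness holds already for the operators $\X$, $\F$ and $\G$, so allowing negation only in literals costs nothing.
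\item Propositional team logic has the literals, $\wedge$, $\vee$ and $\cneg$, interpreted by the lax clauses on sets of truth assignments. Deciding whether some non-empty set satisfies a given formula is \AEXP-hard~\cite{HKVV}.
\end{itemize}

\begin{theorem}[Kontinen, Sandstr\"om and Virtema]\label{thm:main}\leavevmode
\begin{enumerate}
\item For $\TL(\ovee)$ in the lax semantics, model checking and satisfiability are \PSPACE-complete.
\item The same holds for left-flat $\TL(\ovee)$ in the strict semantics.
\item For left-downward closed $\TL(\cneg,\ovee)$ in the lax semantics, model checking is \PSPACE-hard and in \TOWER.
\item For the same fragment and semantics, satisfiability is \AEXP-hard and in \TOWER.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Upper bounds in 1 and 2.} By Theorem~\ref{thm:sel}, $\Tr(K)\models\varphi$ iff $\Tr(K)\subseteq\sem\alpha$ for some $\alpha\in\sel(\varphi)$. Likewise $\varphi$ is satisfiable iff some selection is classically satisfiable, and then a one-element team suffices. Go through the selections, using one bit for each occurrence of $\ovee$, and run the classical algorithm on each in the same polynomial space.

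\emph{Upper bounds in 3 and 4.} Compute a cover form by Theorem~\ref{thm:cover} and test its disjuncts. We have $\Tr(K)\models\nabla\Gamma$ iff $\Tr(K)\subseteq\sem{\bigvee\Gamma}$ and $\Tr(K)\not\subseteq\sem{\gamma^d}$ for every $\gamma\in\Gamma$. The cover $\nabla\Gamma$ is satisfiable iff $\Gamma\neq\emptyset$ and every $\gamma\in\Gamma$ is classically satisfiable; for a model, take one trace for each $\gamma$. These classical tests take time exponential in the size of the cover form and of $K$. The total time is $\exp_{O(n)}(1)$ on inputs of size $n$.

\emph{Lower bounds.} Every \LTL-formula $\alpha$ belongs to all three logics, and $T\models\alpha$ iff $T\subseteq\sem\alpha$. This gives \PSPACE-hardness in 1--3. For 4, a formula of propositional team logic is left-downward closed, and it holds in $T$ iff it holds in the set $T_0$ of first letters of the traces in $T$. This is immediate by induction, as splits of $T$ project to splits of $T_0$ and splits of $T_0$ lift to splits of $T$. Every non-empty set of assignments is $T_0$ for some non-empty $T$, so the two notions of satisfiability agree.
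\end{proof}

\section{Beyond the Left-Downward Closed Fragment}\label{sec:beyond}

It is asked in~\cite{KSV} whether the quasi-flat normal form extends to all formulae, and in~\cite{KSV24} whether the restriction on left arguments can at least be weakened. We answer both questions, working in the lax semantics.

\begin{corollary}
Theorem~\ref{thm:cover} and claims 3 and 4 of Theorem~\ref{thm:main} hold for all formulae in which no left argument of $\U$ contains $\cneg$.
\end{corollary}
\begin{proof}
By \eqref{eq:U}, $T\models\top\U\cneg\theta$ iff $T[f,\infty]\not\models\theta$ for some shift $f$. Hence $\G\theta\equiv\cneg(\top\U\cneg\theta)$. Rewriting in this way every $\G$ outside the left arguments of $\U$ gives a left-downward closed formula of linear size.
\end{proof}

\begin{example}
The restriction on $\U$ cannot be removed from the normal form. Let
\[
\varphi:=(\exists a)\U(\neg a\wedge\exists b\wedge\exists c),\qquad
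t_n:=\{a\}\{b\}\{c\}\,\emptyset^n\,\{d\}\,\emptyset^\omega .
\]
For $m\neq n$ the team $\{t_m,t_n\}$ satisfies $\varphi$. Indeed, take $f(t_m)=\{1\}$ and $f(t_n)=\{2\}$. The right argument then holds, and every $g<f$ has $g(t_m)=\{0\}$, so that $\exists a$ holds.

The team $\{t_m\}$ does not satisfy $\varphi$. The right argument forces $1,2\in f(t_m)$ and $0\notin f(t_m)$. Then $g(t_m)=\{1\}$ gives $g<f$, and $\exists a$ fails for this $g$.

However, for any finitely many \LTL-formulae there are $m\neq n$ such that $t_m$ and $t_n$ agree on all of them. No Boolean combination of these formulae distinguishes $\{t_m\}$ from $\{t_m,t_n\}$. So $\varphi$ has no quasi-flat equivalent.
\end{example}

Erasing $d$ merges $t_m$ and $t_n$ into one trace, on which $\varphi$ fails by the same argument. So the locality property, stated for the unrestricted logic in the arXiv version of~\cite{KSV}, also needs a restriction on $\U$. Our proofs do not use that property.

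\section{Conclusion}

The complexity theorem of~\cite{KSV} follows from one comparison with classical \LTL, a truth table, and three laws for covers. Our bounds are the same as the original ones, and the following questions remain.
\begin{itemize}
\item Are the problems in claims 3 and 4 of Theorem~\ref{thm:main} hard for \TOWER? For model checking this is asked in~\cite{KSV}. Satisfiability of modal team logic is complete for this class~\cite{Luck19}.
\item Are model checking and satisfiability decidable in the lax semantics when $\cneg$ may occur on the left of $\U$?
\end{itemize}

\end{document}
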